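\documentclass{amsart}

\usepackage{amssymb, amsmath, amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ER}{\exists\mathbb{R}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\hol}{hol}

\begin{document}

\title[Pairs of multicylinders]{Pairs of multicylinders on translation surfaces:\\ strata, slopes, and universality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
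Aygun, Barkdoll, Calderon, Lorman, and Sandstrom characterized the pairs of multicurves that are cores of two parallel families of cylinders on a translation surface.
We determine the strata in which this can happen, and we answer their two questions about families that need not be parallel.
If just one family must be parallel, the only obstructions are incoherence and separating curves.
If neither must be, we give an algebraic criterion and prove that deciding it is complete for the existential theory of the reals.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix a closed oriented surface $S$ of genus $g\ge2$.
A \emph{translation structure} on $S$ is a complex structure together with a nonzero holomorphic 1-form $\omega$.
It lies in the \emph{stratum} $\cH(\kappa)$ if the orders of the zeros of $\omega$ form the partition $\kappa$ of $2g-2$.
Following \cite{ABCLS}, we say that a multicurve is \emph{realized as a multicylinder} if each of its curves is isotopic to the core of a flat cylinder, and that the multicylinder is \emph{parallel} if these cylinders share a slope.

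By a \emph{pair} $(\alpha,\beta)$ we mean two multicurves in minimal position, not both empty, with no isotopy class in common.
A pair is \emph{coherently orientable} if its curves can be oriented so that all crossings of $\alpha$ with $\beta$ have the same sign.
Aygun, Barkdoll, Calderon, Lorman, and Sandstrom proved that $\alpha$ and $\beta$ can be realized as parallel multicylinders of different slopes\footnote{The slopes automatically differ if $\alpha$ meets $\beta$. For disjoint multicurves this has to be read into the statement, since a bounding pair is realized by two cylinders of equal slope.} exactly when the pair is coherently orientable, no curve of $\alpha$ separates $S\setminus\beta$, and no curve of $\beta$ separates $S\setminus\alpha$ \cite[Theorem 1.1]{ABCLS}.
Our first theorem extends this in two ways: the stratum is prescribed, and any part of $\beta$ may be excused from being parallel.

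The pieces obtained by cutting $S$ along $\alpha\cup\beta$ will be called \emph{regions}.
A region $F$ is a compact surface with corners. We write $g(F)$ for its genus and $n(F)$ for its number of corners.
The span of the curves of a multicurve $\gamma$ in $H_1(S;\RR)$ is denoted $\langle\gamma\rangle$.

\begin{theorem}\label{thm:strata}
Let $(\alpha,\beta)$ be a pair, let $\beta_v\subset\beta$ be a possibly empty multicurve, and set $K=\langle\alpha\rangle\cap\langle\beta_v\rangle$.
Call a region \emph{exact} if it has genus $0$ and the classes of all its boundary components lie in $K$.
Some surface in $\cH(\kappa)$ realizes $\alpha$ and $\beta$ as multicylinders, with $\alpha$ horizontal and $\beta_v$ vertical, if and only if:
\begin{enumerate}
\item The pair is coherently orientable.
\item No curve of $\alpha\cup\beta$ has its homology class in $K$.
\item The parts of $\kappa$ can be distributed among the regions so that those given to $F$ add up to $n(F)/4-\chi(F)$ and, when $F$ is exact, are each at most $n(F)/4-1$.
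\end{enumerate}
\end{theorem}

For $\kappa=(1,\dots,1)$, condition (3) follows from the other two.
The case $\beta_v=\beta$ then recovers the criterion quoted above (Remark \ref{rmk:recover}).

When only $\alpha$ has to be parallel, \cite[Theorem 1.3]{ABCLS} characterizes realizability, for non-separating curves, by the existence of an auxiliary filling pair.
The authors ask whether that condition amounts to coherent orientability.
The case $\beta_v=\emptyset$ shows that it does.

\begin{corollary}\label{cor:one}
A pair $(\alpha,\beta)$ can be realized with $\alpha$ a parallel multicylinder and $\beta$ an arbitrary one if and only if it is coherently orientable and none of its curves is separating.
\end{corollary}

The second question in \cite{ABCLS} asks for a characterization when neither multicylinder has to be parallel.
Examples in \cite[\S5]{ABCLS} show that coherence is then unnecessary, while curve-by-curve coherence is insufficient.

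To state our answer, view $\alpha\cup\beta$ as a graph, with a vertex at each crossing and one on each curve that has no crossings.
Orient the sides of each region so that the region is on their left.
A \emph{straight cocycle} assigns a nonzero $z_e\in\CC=\RR^2$ to each oriented edge, changing sign when the edge is reversed, so that:
\begin{itemize}
\item[(S1)] the successive edges of any one curve receive positive multiples of a single vector;
\item[(S2)] $\det(z_e,z_{e'})>0$ whenever the side $e'$ follows the side $e$ at a corner;
\item[(S3)] the vectors on all the sides of any region add up to zero.
\end{itemize}
We say that $z$ \emph{extends positively} over $F$ if it extends to the edges of a triangulation of $F$ so that the boundary of every triangle receives the sides of a nondegenerate counterclockwise Euclidean triangle.
Here the triangulation need not be simplicial, its boundary edges are the sides of $F$, and it has at most $2g-2$ interior vertices.
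Finally, $F$ is \emph{crowded} if $n(F)>2g(F)+2$ and $F$ is not a disk with at most four corners.

\begin{theorem}\label{thm:criterion}
A pair $(\alpha,\beta)$ can be realized as a pair of multicylinders if and only if it has a straight cocycle that extends positively over every crowded region.
\end{theorem}

This is a finite list of systems of quadratic equations and inequalities, and a single system if no region is crowded.
The proof works for any number of multicurves; see Theorem \ref{thm:arrangement}.

One might hope to replace the criterion by a combinatorial one like those above.
However, the slopes of a pair of multicylinders can encode any system of strict polynomial inequalities.
Recall that $\ER$ is the class of problems that reduce in polynomial time to the real solvability of integer polynomial equations and inequalities. It contains NP.

\begin{theorem}\label{thm:universal}
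Let $P_1,\dots,P_m\in\ZZ[x_1,\dots,x_k]$ and let $U\subset(1,\infty)^k$ be the subset on which they are all positive.
There is a pair $(\alpha,\beta)$ on some surface, with distinguished curves $b_0,b_1,b_\infty,b_{x_1},\dots,b_{x_k}$ in $\beta$, such that:
\begin{enumerate}
\item In every realization of the pair as multicylinders, the slopes of $b_0,b_1,b_\infty$ are distinct.
\item In linear coordinates making those slopes $0,1,\infty$, the tuples of slopes of $(b_{x_1},\dots,b_{x_k})$ that occur in realizations are exactly the points of $U$.
\end{enumerate}
Moreover, deciding whether a pair can be realized as a pair of multicylinders is $\ER$-complete.
\end{theorem}

Thus no characterization can be checked in polynomial time unless $\mathrm P=\mathrm{NP}$, and none has polynomial-size combinatorial certificates, verifiable in polynomial time, unless $\mathrm{NP}=\ER$.
The pairs we construct have unbounded genus and do not fill. We do not know whether the problem stays hard for filling pairs.

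\subsection{Outline}
Section \ref{sec:background} reduces realization to a problem about each region and recalls a theorem of Gendron and Tahar on residues.
In Section \ref{sec:strata} we prove Theorem \ref{thm:strata} by modeling the regions on meromorphic differentials.
In Section \ref{sec:arbitrary} we build the regions from polygons instead, which gives Theorem \ref{thm:criterion}.
Section \ref{sec:universal} applies that theorem to do arithmetic with slopes and proves Theorem \ref{thm:universal}.

\section{Cylinders and flat models}\label{sec:background}

This section fixes terminology and explains how to assemble a translation surface one region at a time.

\subsection{Straight arrangements}
An \emph{arrangement} $\Gamma$ is a nonempty finite union of simple closed curves that meet transversely and without triple points.
A curve with no crossings is a \emph{singleton}.
The definitions of edges, regions, straight cocycles, positive extensions, and crowded regions apply to any arrangement.
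We call $\Gamma$ \emph{straight} in a translation structure if each of its curves is a closed geodesic avoiding the zeros. Such a geodesic is the core of a cylinder.
The \emph{period} of an oriented path $c$ is $\hol(c)=\int_c\omega$.

\begin{lemma}\label{lem:straight}
If a translation structure realizes a pair $(\alpha,\beta)$ as multicylinders, then $\alpha\cup\beta$ is straight in an isotopic translation structure.
\end{lemma}

\begin{proof}
Choose a core geodesic for each curve. Two cores cross transversely and always with the same sign, so they are in minimal position.
We now use \cite[Lemma 2.9]{FM}. It says that two systems of essential, pairwise non-isotopic curves in minimal position, containing no three pairwise intersecting curves, are ambiently isotopic once they are isotopic curve by curve.
It applies because among any three of our curves, two belong to the same multicurve.
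\end{proof}

\subsection{Cutting and gluing}

\begin{definition}
Let $z$ be a straight cocycle and $F$ a region.
A \emph{flat model} for $(F,z)$ is a translation structure on the oriented surface $F$, with zeros only in the interior, in which each side $e$ is a segment of period $z_e$.
The angle is required to lie in $(0,\pi)$ at each corner and to equal $\pi$ at the vertex of a singleton.
\end{definition}

\begin{lemma}\label{lem:glue}
Vectors $z_e$ are the edge periods of a translation structure in which $\Gamma$ is straight if and only if $z$ is a straight cocycle and every region has a flat model.
The structure can be chosen to restrict to any given flat models.
\end{lemma}

\begin{proof}
If $\Gamma$ is straight, then (S1) is clear, (S2) says that the boundary of a region turns left at each corner, and (S3) is Stokes's theorem. Cutting along $\Gamma$ gives the models.

Conversely, glue the models along their sides by translations.
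At a crossing, the four outgoing edges point in directions $v,w,-v,-w$ in counterclockwise order, with $\det(v,w)>0$.
Since the four corner angles lie in $(0,\pi)$, they are $\theta,\pi-\theta,\theta,\pi-\theta$, where $\theta$ is the angle from $v$ to $w$.
So the crossing is a regular point, and both curves pass straight through it.
The vertex of a singleton has angle $\pi$ on both sides.
\end{proof}

\subsection{Meromorphic differentials}
By the \emph{period at a pole} we mean the period of a small loop having the pole on its right, that is, $-2\pi i$ times the residue.
We need the following part of the classification of residues.

\begin{theorem}[Gendron--Tahar {\cite[Th\'eor\`emes 1.1 and 1.2]{GT}}]\label{thm:GT}
Let $m\ge1$, let $h,k_1,\dots,k_m$ be nonnegative integers, and let $\mu$ be a partition of $2h-2+\sum(k_j+1)$.
Let $r\in\CC^m$ satisfy $\sum r_j=0$, with $r_j\ne0$ whenever $k_j=0$.
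If $h=0$, assume also:
\begin{enumerate}
\item[(a)] if $r=0$, then each part of $\mu$ is at most $\sum k_j-1$;
\item[(b)] if every $k_j$ is $0$, then $r$ is not a complex multiple of an integer vector.
\end{enumerate}
Then some compact Riemann surface of genus $h$ carries a meromorphic 1-form with zeros of orders $\mu$, poles of orders $k_j+1$, and periods $r_j$ at those poles.
\end{theorem}

The only case in which $\mu$ is empty is that of $dw$ on the sphere.

\section{Coherent pairs in a prescribed stratum}\label{sec:strata}

The sufficiency in Theorem \ref{thm:strata} will come from a more precise statement, which also controls the periods of the cylinders.

Suppose that $(\alpha,\beta)$ is oriented coherently, so that $\beta$ always crosses $\alpha$ from right to left.
The boundary of a region turns left at each corner.
Hence a boundary component with corners runs forward along $\alpha$, forward along $\beta$, backward along $\alpha$, backward along $\beta$, and then repeats this pattern.
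In particular, its number of corners is a multiple of four. Set
\[d(F)=n(F)/4-\chi(F).\]
This is a nonnegative integer, since a disk region must have corners.
Writing $\iota$ for geometric intersection number, there are $4\iota(\alpha,\beta)$ corners in all and $\chi(\alpha\cup\beta)=-\iota(\alpha,\beta)$. Therefore $\sum_F d(F)=2g-2$.

For $\rho\in H^1(S;\CC)$, let $\rho_F$ be the vector of values of $\rho$ on the boundary components of $F$.

\begin{theorem}\label{thm:periods}
Let $(\alpha,\beta)$ be coherently oriented, and choose a partition $\kappa_F$ of $d(F)$ for each region.
Let $\rho\in H^1(S;\CC)$ be real on the curves of $\alpha$ and nonzero on all singletons.
For each region $F$ of genus $0$, assume:
\begin{enumerate}
\item[(a)] if $\rho_F=0$, then each part of $\kappa_F$ is at most $n(F)/4-1$;
\item[(b)] if $n(F)=0$, then $\rho_F$ is not a complex multiple of an integer vector.
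\end{enumerate}
Then for all large $t$ there is a translation structure in which $\alpha\cup\beta$ is straight, the zeros in $F$ have orders $\kappa_F$, and
\[\hol(a)=\rho(a)+t\,\iota(a,\beta),\qquad \hol(b)=\rho(b)+it\,\iota(\alpha,b)\]
for all curves $a\subset\alpha$ and $b\subset\beta$.
\end{theorem}

The proof is a flat version of the plumbing of twisted differentials in \cite{BCGGM}, carried out so that the curves stay straight.
The Thurston--Veech construction, which is also the basis of \cite{ABCLS}, supplies the terms of order $t$.
When there are no crossings, the argument is essentially that of \cite[Proposition 1.4]{GT}.

\subsection{Necessity}

\begin{lemma}\label{lem:necessary}
The three conditions of Theorem \ref{thm:strata} are necessary.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:straight}, we may assume that $\alpha\cup\beta$ is straight.
Orienting $\alpha$ rightward and the non-horizontal curves of $\beta$ upward gives (1), as in \cite[Lemma 2.2]{ABCLS}.
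The class of $\Im\omega$ vanishes on $\langle\alpha\rangle$ and that of $\Re\omega$ vanishes on $\langle\beta_v\rangle$, so every class in $K$ has period zero.
Cylinders have nonzero period, which gives (2).

Along a boundary component with $4k$ corners, the sides point in turn rightward, into the upper half-plane, leftward, and into the lower half-plane.
Each turn is through an angle in $(0,\pi)$, so the total turning is $2\pi k$.
By Gauss--Bonnet, the orders of the zeros in $F$ add up to $d(F)$.

Now let $F$ be exact. By (2), no singleton lies in its boundary, so exactly $n(F)/4$ of its sides point upward.
The boundary components generate $H_1(F)$, so $\omega=df$ for a function $f\colon F\to\CC$.
Suppose that $P\in F$ is a zero of order $\ell$.
A generic point $q$ near $f(P)$ has at least $\ell+1$ preimages.
By the argument principle, the number of preimages is the signed count of crossings of $f(\partial F)$ with the rightward horizontal ray from $q$.
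Only upward sides count positively, each at most once.
Thus $\ell+1\le n(F)/4$, which proves (3).
\end{proof}

The last step is the bordered form of the obstruction in Theorem \ref{thm:GT}(a).

\subsection{Truncating poles}
A boundary component with $4k$ corners will be drawn around a pole of order $k+1$.

\begin{lemma}\label{lem:truncate}
Let $\eta$ have a pole $P$ of order $k+1\ge2$ and period $r$.
Suppose that vectors $z_1^t,\dots,z_{4k}^t$ add up to $r$ and that $z_j^t/t\to i^{j-1}$ as $t\to\infty$.
Fix a punctured disk about $P$ containing no zeros or other poles.
For large $t$, it contains a simple polygonal loop going once around $P$, with $P$ on its right, whose sides have periods $z_1^t,\dots,z_{4k}^t$ and whose angles on the left are less than $\pi$.
\end{lemma}

\begin{proof}
Choose a coordinate $w$ with $w(P)=\infty$ and $\eta=(kw^{k-1}+O(w^{k-2}))\,dw$.
After the substitution $w=t^{1/k}u$, the forms $\eta_t=\eta/t$ converge to $d(u^k)$ on compact subsets of $\CC\setminus\{0\}$.
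The period of $\eta_t$ on a counterclockwise circle is $r/t$.

Let $Q$ be the preimage under $u\mapsto u^k$ of the boundary of the axis-parallel unit square centered at $0$.
It is a simple loop around $0$. For $d(u^k)$, it has $4k$ sides with periods $1,i,-1,-i,\dots$ and right angles on its left.
Starting at the first vertex of $Q$, draw successive $\eta_t$-straight segments with periods $z_j^t/t$.
Segments solve an ordinary differential equation, so for large $t$ this path $Q_t$ exists, and each of its sides converges in $C^1$ to the corresponding side of $Q$.

Close up $Q_t$ with a short arc. The resulting loop goes once around $0$, so it has period $r/t$.
The path $Q_t$ has the same period, so the short arc has period zero.
For large $t$, a primitive of $\eta_t$ is injective on a fixed small disk about the starting point.
The endpoints of the arc therefore coincide, and $Q_t$ is already closed.
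By the $C^1$ convergence, $Q_t$ is simple for large $t$ and its angles tend to $\pi/2$.
In the coordinate $w$, it tends to $P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:periods}]
We first construct a straight cocycle.
Orient each edge along its curve.
Set $\tau_e=0$ on singletons, $\tau_e=1$ on the other edges of $\alpha$, and $\tau_e=i$ on the other edges of $\beta$.
Around a boundary component with corners, $\tau$ reads $1,i,-1,-i,\dots$. Hence $\tau$ sums to zero around every boundary component.

Let $\xi_e$ be the integral over $e$ of a closed form representing $\rho$.
Adding a coboundary to $\xi$ does not change its sums around closed paths.
On a union of disjoint cycles, a coboundary can produce any values having the correct sum around each cycle.
Since $\rho$ is real on the curves of $\alpha$, we may thus arrange that $\xi$ is real on every edge of $\alpha$.

For an edge $e$ of a non-singleton curve $b\subset\beta$, put
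\[y_e=t+\Im\xi_e,\qquad x_e=\Re\rho(b)\cdot\frac{y_e}{\sum_{e'\subset b}y_{e'}}.\]
The $x_e$ add up to $\Re\rho(b)$ and stay bounded as $t\to\infty$.
So after adding a real coboundary, bounded independently of $t$, we have $\Re\xi_e=x_e$ on all these edges. Imaginary parts are unaffected.

Let $z^t=t\tau+\xi=t\tau+O(1)$.
For large $t$, it is real and positive along the non-singleton curves of $\alpha$.
Along a non-singleton curve $b\subset\beta$, its values $x_e+iy_e$ are positive multiples of one vector in the upper half-plane.
On a singleton $c$, it equals $\rho(c)\neq0$.
Its sums around the boundary components of $F$ are the entries of $\rho_F$, which add up to zero.
Thus $z^t$ is a straight cocycle, and its sums along the curves are the required periods.

Next let $F$ be a region whose boundary components have $4k_1,\dots,4k_m$ corners.
Then $d(F)=2g(F)-2+\sum(k_j+1)$.
Theorem \ref{thm:GT} gives a meromorphic form in genus $g(F)$ with zeros $\kappa_F$, poles of orders $k_j+1$, and periods $\rho_F$. This form does not depend on $t$.
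A simple pole has a neighborhood that is a half-infinite cylinder, and we cut it off along a closed geodesic.
We cut off each remaining pole along the loop of Lemma \ref{lem:truncate}, using the values of $z^t$ on the corresponding boundary component.
What is left has the genus and boundary pattern of $F$, so it is a flat model for $(F,z^t)$.
Lemma \ref{lem:glue} finishes the proof.
\end{proof}

\subsection{Choosing periods}
It remains to find a suitable class $\rho$.

\begin{proof}[Proof of Theorem \ref{thm:strata}]
By Lemma \ref{lem:necessary}, we need only prove sufficiency.
Orient the pair coherently and take the partitions $\kappa_F$ from (3).
Consider the real vector space
\[L=\{\rho\in H^1(S;\CC):\ \Im\rho=0\text{ on }\langle\alpha\rangle,\ \Re\rho=0\text{ on }\langle\beta_v\rangle\}.\]
A homology class is killed by all of $L$ exactly when it lies in $K$.
A real vector space is not a countable union of proper subspaces, so some $\rho\in L$ is nonzero on every integral class outside $K$.
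By (2), $\rho$ is nonzero on singletons.
If $F$ has genus $0$ and $\rho_F=0$, then $F$ is exact, so (3) gives hypothesis (a) of Theorem \ref{thm:periods}.

For hypothesis (b), let $F$ have genus $0$ and no corners.
Shrink it slightly to a subsurface $F'\subset S$ with boundary curves $c_1,\dots,c_m$.
We have $m\ge3$, because our curves are essential and pairwise non-isotopic and $S$ is not a torus.
Suppose that $\rho_F$ is a multiple of $(p_1,\dots,p_m)\in\ZZ^m$.
Each $c_j$ is parallel to a singleton, so each $p_j$ is nonzero. By the choice of $\rho$,
\begin{equation}\label{eq:inK}
p_j[c_1]-p_1[c_j]\in K\qquad\text{for all }j.
\end{equation}

Since $[c_1]\notin K$, there is a $\gamma\in\{\alpha,\beta_v\}$ with $[c_1]\notin\langle\gamma\rangle$.
Then $c_1$ does not separate its component of $S\setminus\gamma$, so some loop in $S\setminus\gamma$ crosses $c_1$ exactly once.
Follow this loop from where it leaves $F'$ through $c_1$ until it first returns to $F'$, and close it up inside $F'$.
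The new loop misses $\gamma$ and crosses $c_1$ once. As $m\ge3$, it also misses some $c_j$.
Algebraic intersection with it vanishes on $K$ and takes the value $\pm p_j$ on the class in \eqref{eq:inK}. This contradiction proves (b).

Theorem \ref{thm:periods} now gives a realization in $\cH(\kappa)$.
Because $\rho\in L$, the periods of $\alpha$ are real and those of $\beta_v$ are imaginary.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:one}]
We first check that (1) and (2) imply (3) for $\kappa=(1,\dots,1)$, whatever $\beta_v$ is.
We need $n(F)\ge8$ for each exact region with $d(F)>0$.
For a disk this is immediate.
Otherwise $F$ has at least two boundary components, and by (2) each of them has corners.

Now take $\beta_v=\emptyset$. Then $K=0$, and (2) says that no curve is separating.
\end{proof}

\begin{remark}\label{rmk:recover}
Take $\beta_v=\beta$ and assume coherence.
If a curve $a\subset\alpha$ has its class in $\langle\beta\rangle$, then its algebraic intersection with each curve of $\beta$ is zero, so it is disjoint from $\beta$.
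A curve disjoint from $\beta$ has its class in $\langle\beta\rangle$ exactly when it separates its component of $S\setminus\beta$.
The same holds with $\alpha$ and $\beta$ exchanged, so (2) is the separation condition of \cite[Theorem 1.1]{ABCLS}.
\end{remark}

\begin{example}
Let $\alpha$ and $\beta$ be the two halves of a geometric symplectic basis.
The only region is a sphere with $g$ null-homologous boundary components and $4g$ corners.
So the pair can be made horizontal and vertical in $\cH(\kappa)$ if and only if every part of $\kappa$ is at most $g-1$.
\end{example}

\begin{example}
Draw two horizontal curves $\alpha$ and two vertical curves $\beta$ on a torus, and join two diagonally opposite squares by a tube.
The resulting annular region has eight corners, and its core is a nonzero class in $\langle\alpha\rangle\cap\langle\beta\rangle$.
Hence the pair can be realized in $\cH(2)$ with $\alpha$ parallel, but making both multicylinders parallel forces the stratum $\cH(1,1)$.
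\end{example}

\section{Arbitrary multicylinders}\label{sec:arbitrary}

Without coherence, there is no cocycle $\tau$ to perturb.
We instead start from any straight cocycle and ask whether it comes from a translation surface.

\begin{theorem}\label{thm:arrangement}
Let $z$ be a straight cocycle on an arrangement $\Gamma$.
There is a translation structure in which $\Gamma$ is straight with edge periods $z$ if and only if $z$ extends positively over every crowded region.
\end{theorem}

Together with Lemmas \ref{lem:straight} and \ref{lem:glue}, this implies Theorem \ref{thm:criterion}.

\subsection{Collars}
Gluing polygons may create excess angle at the boundary of a region. A collar moves that angle into the interior, where it is harmless.

\begin{construction}\label{con:collar}
Let $F$ be a region. At each vertex $P$ of $\partial F$, the vectors $z_e$ turn left through an angle in $[0,\pi)$.
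Let $\nu(P)$ be the vector along the inward bisector whose component along the left unit normal of each adjacent side is $1$.
For a side $e$ from $P$ to $P'$ and small $\varepsilon>0$, take the trapezoid with vertices
\[0,\quad z_e,\quad z_e+\varepsilon\nu(P'),\quad \varepsilon\nu(P).\]
Its top side $z_e^\varepsilon=z_e+\varepsilon(\nu(P')-\nu(P))$ is a positive multiple of $z_e$.
Gluing consecutive trapezoids along their lateral sides gives the \emph{collar} of $F$, with one annulus for each boundary component.
Its outer boundary has the sides and angles required of a flat model.
Its inner sides $z_e^\varepsilon$ add up to zero by (S3).
\end{construction}

Suppose that we close up the inner boundary by gluing on Euclidean polygons, edge to edge and by translations.
The angle at each interior vertex is then a positive multiple of $2\pi$.
So the result is a flat model as soon as it is connected and has genus $g(F)$.

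\subsection{Filling in regions}
The next lemma adapts the ``residual polygon'' of \cite[\S3.1]{GT}.

\begin{lemma}\label{lem:uncrowded}
If $F$ is not crowded, then $(F,z)$ has a flat model for every straight cocycle $z$.
\end{lemma}

\begin{proof}
First let $F$ be a disk with at most four corners.
By (S3), it has corners and its side vectors form a closed polygon.
The total turning is a positive multiple of $2\pi$ and is less than $4\pi$.
So the polygon is convex, and it bounds the desired model.

Now suppose that $n(F)\le2g(F)+2$. Let $F$ have $N$ sides and $m$ boundary components.
If the vectors $z_e^\varepsilon$ are not all parallel, then listed in order of argument they are the sides of a convex polygon.
Glue each side of this polygon to the matching inner side of the collar.
The result $F'$ is connected. It has $N+1$ faces, $3N$ edges, $N$ boundary vertices, and at least one interior vertex.
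Thus $\chi(F')\ge2-N$, that is,
\[2g(F')\le N-m.\]
If $F$ has no corners, then $N=m$ and $g(F')=0$.
Otherwise $N-m\le n(F)-1\le2g(F)+1$. In both cases $g(F')\le g(F)$.

If the vectors are all parallel, then $F$ has no corners by (S2).
Add a transverse vector and its negative to the list, proceed as before, and glue the two extra sides to each other.
The same count, with one more edge, gives $2g(F')\le1$. So $g(F')=0$.

Finally, slit $F'$ along a short interior segment and glue it crosswise to a flat torus with a matching slit.
This raises the genus by one and leaves the boundary alone. Repeat until the genus is $g(F)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:arrangement}]
Suppose that $\Gamma$ is straight with edge periods $z$. Mark the vertices of $\Gamma$ and the at most $2g-2$ zeros.
The edges of $\Gamma$ are then saddle connections with disjoint interiors.
Extend them to a maximal such family, which triangulates the surface.
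The periods of its edges extend $z$ positively over every region.

Conversely, by Lemmas \ref{lem:glue} and \ref{lem:uncrowded}, it suffices to build a flat model for a region $F$ over which $z$ extends positively.
Extend the function $\nu$ of Construction \ref{con:collar} by zero to the interior vertices of the triangulation, and add $\varepsilon$ times its coboundary to the extension of $z$.
For small $\varepsilon$, every triangle is still nondegenerate and counterclockwise, and the boundary values are now $z_e^\varepsilon$.
Glue these Euclidean triangles according to the triangulation and attach the collar.
The result is homeomorphic to $F$, so it is a flat model.
\end{proof}

\begin{remark}
The cores of any finite set of distinct cylinders are in minimal position and can be chosen without triple points.
So any finite set of isotopy classes of curves is realizable by cylinders if and only if one of its arrangements in minimal position has a cocycle as in Theorem \ref{thm:arrangement}.
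Since the periods are realized exactly, any requirements on slopes can be imposed directly on $z$.
\end{remark}

\section{Universality}\label{sec:universal}

We now show that the existence of a straight cocycle can express arbitrary strict polynomial inequalities.
The strategy of simulating arithmetic by von Staudt's constructions comes from the work of Mn\"ev \cite{Mnev} and Shor \cite{Shor} on line arrangements.
See also \cite{HM}, on orderings of the slopes of a planar point set.
Our task is to simulate arithmetic using two multicurves, neither of which has crossings of its own.

\subsection{From walks to multicurves}
Let $G$ be a finite connected graph, with loops allowed.
Let $W_1,\dots,W_l$ be closed walks of positive length that together use every edge.
A \emph{flow} assigns a linear form $f_e\colon\RR^2\to\RR$ to each oriented edge, changing sign under reversal, so that the forms on the edges entering any vertex add up to zero.
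Vectors $w_1,\dots,w_l\in\RR^2$ are \emph{admissible} if there is a flow such that
\begin{equation}\label{eq:admissible}
f_e(w_j)>0\quad\text{whenever $W_j$ runs along the oriented edge $e$.}
\end{equation}
Admissibility is preserved by linear changes of coordinates and by positive rescaling of each $w_j$.

\begin{lemma}\label{lem:walks}
From $G$ and the walks, one can build in polynomial time a pair $(\alpha,\beta)$, with oriented curves $\beta=b_1\cup\dots\cup b_l$, such that the tuples $(\hol(b_1),\dots,\hol(b_l))$ arising from realizations as multicylinders are exactly the admissible ones.
\end{lemma}

\begin{proof}
Orient the edges of $G$. For each edge $e$, take an oriented annulus with oriented core $a_e$.
Label its right boundary by the tail of $e$ and its left boundary by the head.
For each passage of a walk along $e$, draw an arc across the annulus in the corresponding direction, keeping these arcs disjoint.
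Join the arcs of consecutive passages by bands, attached compatibly with the orientations.
The arcs and the cores of the bands form disjoint simple closed curves $b_j$, one for each walk. Let $\alpha=\bigcup a_e$.

The two ends of a band are attached to circles with the same label, so each boundary component of the resulting surface has a well-defined label.
For each vertex $v$, glue one connected surface to all the components labeled $v$.
This gives a closed connected surface with one region $F_v$ for each vertex.
Choose the genera so that $g(F_v)=n(F_v)$, which is at least $2$. Then no region is crowded.
Moreover, no region fits in a disk or an annulus.
Hence the curves are essential, form no bigons, and are pairwise non-isotopic, so $(\alpha,\beta)$ is a pair.

By Lemmas \ref{lem:straight} and \ref{lem:glue} and Theorem \ref{thm:arrangement}, the edge periods of realizations are exactly the straight cocycles.
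Suppose that $z$ satisfies (S1), and write $z(c)$ for its sum along a curve $c$.
Set $f_e=\det(z(a_e),\cdot\,)$ and $w_j=z(b_j)$.
Then (S2) is \eqref{eq:admissible}.
Each edge of $\beta$ has the same region on both sides and so cancels from (S3), which therefore says precisely that $f$ is a flow.
Conversely, a flow and vectors satisfying \eqref{eq:admissible} determine nonzero vectors $z(a_e)$ and $z(b_j)$.
Dividing each equally among the edges of its curve gives a straight cocycle.
\end{proof}

\subsection{Arithmetic with slopes}
Our graph will be a wedge of \emph{blocks} at a common base vertex.
Each $W_j$ will be a concatenation of closed walks based at that vertex and lying in single blocks.
A flow on a wedge is an independent choice of a flow on each block, so each block imposes its own condition on the $w_j$.

\begin{lemma}\label{lem:between}
Given three of the vectors $w,w',w''$, a block of bounded size imposes exactly the condition that $w$ and $w''$ are independent and $w'$ is a positive combination of them.
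\end{lemma}

\begin{proof}
Take three loops. A flow on them is an arbitrary triple of forms.
Send each of the three walks around each loop, in the directions that require the signs $(+,+,+)$, $(+,+,-)$, and $(-,+,+)$ on $(w,w',w'')$.
The first two patterns force $w$ and $w''$ to be independent.
If $w'=\lambda w+\mu w''$, the three patterns rule out, respectively, $\lambda,\mu\le0$, then $\lambda\le0\le\mu$, and then $\mu\le0\le\lambda$.
Conversely, if $\lambda,\mu>0$, use the forms with values $(1,1)$, $(1,-\varepsilon)$, and $(-\varepsilon,1)$ on $(w,w'')$.
\end{proof}

We use one walk for each of the symbols $0,1,\infty$ and one for each variable $x$.
Apply Lemma \ref{lem:between} to $(w_0,w_1,w_\infty)$ and to each $(w_1,w_x,w_\infty)$.
These blocks say that, up to a change of coordinates and positive rescaling,
\begin{equation}\label{eq:normal}
w_0=(1,0),\quad w_1=(1,1),\quad w_\infty=(0,1),\quad w_x=(1,x)\ \text{ with }x>1.
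\end{equation}
Applying the lemma to $(w_x,w_y,w_\infty)$ imposes $x<y$.

Sums and products come from the classical relation among the six crossings of four lines.

\begin{lemma}\label{lem:gates}
Assume \eqref{eq:normal}, and let $\circ$ be addition or multiplication.
Let $x,y,s$ be variables, where in a sum $y$ may also be the constant $1$.
Each of the conditions $s>x\circ y$ and $s<x\circ y$ is imposed exactly by a block of bounded size.
\end{lemma}

\begin{proof}
The block is the 1-skeleton of a tetrahedron.
Flows on it correspond to assignments of forms $0,p,q,r$ to the four faces: an edge carries the form on its left minus the form on its right.
Any two faces share an edge.
So sending a walk around the boundary of a set of faces requires each form in the set to exceed each form outside it, at the vector of that walk.
The boundary of a set of two faces visits all four vertices.
Hence a based closed walk of length at most seven can require that two given forms exceed the other two and, if we wish, that a given form is the largest or the smallest.
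The reversed walk imposes the same requirement at the negative of the vector.

Define
\[(u_1,\dots,u_6)=\begin{cases}(w_0,\,w_1,\,w_x,\,w_y,\,w_s,\,w_\infty)&\text{for multiplication,}\\ (-w_\infty,\,w_0,\,w_x,\,w_y,\,w_s,\,w_\infty)&\text{for addition.}\end{cases}\]
At these vectors, impose the inequalities in the appropriate column below.
Terms separated by a comma are not compared with each other. The last column will be used shortly.
\[
\begin{array}{c|c|c||c}
 & \text{for } s>x\circ y & \text{for } s<x\circ y & \text{model forms}\\ \hline
u_1 & q,r<p<0 & q,r<0<p & q,r<p=0\\
u_2 & 0,r<p,q & q,r<0,p & r<q=0<p\\
u_3 & 0,r<q<p & 0,r<p<q & 0,r<p=q\\
u_4 & r<0<p,q & 0<r<p,q & 0=r<p,q\\
u_5 & 0,p<q,r & 0,r<p,q & 0<p\ \text{ and }\ 0,r<q\\
u_6 & 0,p<r<q & 0,p<q<r & 0,p<q=r
\end{array}
\]

Set
\[\delta_1=p(u_1),\quad \delta_2=-q(u_2),\quad \delta_3=(q-p)(u_3),\quad \delta_4=r(u_4),\quad \delta_6=(r-q)(u_6).\]
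Expanding by linearity gives, for multiplication and addition respectively,
\begin{align*}
(r-p)(1,xy)&=(y-1)\delta_1+y\delta_2+y\delta_3+\delta_4+y(x-1)\delta_6,\\
(r-p)(1,x+y)&=y\delta_1+\delta_2+\delta_3+\delta_4+x\delta_6.
\end{align*}
All the coefficients are positive.
In either of the first two columns, row $u_6$ shows that $t\mapsto(r-p)(1,t)$ is strictly increasing.
The first column makes every $\delta_j$ negative, so this function is negative at $x\circ y$.
Row $u_5$ makes it positive at $s$, and thus $s>x\circ y$.
The second column reverses both signs and gives $s<x\circ y$.

For the converse, consider the model forms whose values at $(1,t)$ are
\[(p,q,r)=\begin{cases}\big((x-1)t,\ x(t-1),\ x(t-y)\big)&\text{for multiplication,}\\ \big(x,\ t,\ t-y\big)&\text{for addition.}\end{cases}\]
They satisfy the last column, and $(r-p)(u_5)=s-x\circ y$.
So if $s$ satisfies the desired inequality, row $u_5$ of the corresponding column holds.
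In each other row $u_j$, all the required comparisons hold except for one tie, namely $\delta_j=0$.

The five $\delta_j$ are linearly independent functions of $(p,q,r)$.
Indeed, we can choose $q(u_2)$ freely, then $p$ on the basis $u_1,u_3$, and then $r$ on the basis $u_4,u_6$.
A small perturbation of the model forms therefore breaks all five ties in the required direction and preserves the strict inequalities.
Finally, rows $u_2$ and $u_5$ together use all six edges of the block.
\end{proof}

\subsection{Polynomial inequalities}
For the decision problem, a pair is specified by the cyclic lists of sides of its regions and by their genera, written in unary.
We use two known results.
First, the real solvability of a system of strict polynomial inequalities with integer coefficients is $\ER$-complete (\cite{SS}; see also \cite[\S3]{Mat}).
Second, a problem lies in $\ER$ if its yes-instances are exactly those having a certificate, made of polynomially many bits and real numbers, that passes a polynomial-time test using exact real arithmetic \cite[\S2]{EHM}.

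\begin{proof}[Proof of Theorem \ref{thm:universal}]
Compute the $P_j$ from $1,x_1,\dots,x_k$ by a sequence of additions, subtractions, and multiplications.
We first remove the subtractions.
Write $1=(x_1+1)-x_1$ and $x_i=(x_i+x_i)-x_i$, and carry every intermediate result as a formal difference.
Negation exchanges the two terms, and
\begin{align*}
(A-A')+(B-B')&=(A+B)-(A'+B'),\\
(A-A')(B-B')&=(AB+A'B')-(AB'+A'B).
\end{align*}
This lengthens the computation by a bounded factor.
It turns $P_j>0$ into $B_j<A_j$, where $A_j$ and $B_j$ are computed from the $x_i$ by adding, multiplying, and adding $1$.
On $(1,\infty)^k$, all the computed quantities exceed $1$.

For each computed quantity $C=A\circ B$, introduce two variables $C^-$ and $C^+$ ranging over $(1,\infty)$.
Put $x_i^\pm=x_i$ and $1^\pm=1$, and impose
\begin{equation}\label{eq:system}
C^-<A^-\circ B^-,\qquad C^+>A^+\circ B^+,\qquad B_j^+<A_j^-.
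\end{equation}
By monotonicity, any solution has $C^-\le C\le C^+$ for every $C$, so $(x_1,\dots,x_k)\in U$.
Conversely, a point of $U$ extends to a solution by setting $C^\pm=(A^\pm\circ B^\pm)\pm\varepsilon$ for small $\varepsilon$.

Impose \eqref{eq:normal} and \eqref{eq:system} by the blocks of Lemmas \ref{lem:between} and \ref{lem:gates}.
Lemma \ref{lem:walks} then gives a pair with properties (1) and (2), in time polynomial in the length of the computation.

Given any system of strict inequalities over $\RR$, replace each unknown by a difference of two unknowns in $(1,\infty)$.
The resulting pair is realizable if and only if the system has a solution. So the decision problem is $\ER$-hard.

For membership in $\ER$, use Theorem \ref{thm:criterion}.
A certificate consists of triangulations of the crowded regions and a vector for each edge.
By Euler's formula, the number of triangles is linear in $g+\iota(\alpha,\beta)$.
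The topological type of each triangulated surface is checked from its connectivity, orientation, boundary, and Euler characteristic.
The remaining checks are equations and inequalities of degree at most two.
\end{proof}

\begin{example}
Apply the construction directly to the constraints $x_1>x_0+1$ and $x_{j+1}>x_j\cdot x_j$ for $1\le j\le k$.
This gives a realizable pair whose genus and intersection number are $O(k)$.
In every realization, some four of its cylinders have slopes with cross-ratio greater than $2^{2^k}$.
\end{example}

\begin{thebibliography}{BCGGM18}

\bibitem[ABCLS25]{ABCLS}
J.~Aygun, J.~Barkdoll, A.~Calderon, J.~Lorman, and T.~Sandstrom, \emph{Realizing pairs of multicurves as cylinders on translation surfaces}, Algebr. Geom. Topol. \textbf{25} (2025), no.~8, 5031--5057. Numbering follows arXiv:2404.08096.

\bibitem[BCGGM18]{BCGGM}
M.~Bainbridge, D.~Chen, Q.~Gendron, S.~Grushevsky, and M.~M\"oller, \emph{Compactification of strata of Abelian differentials}, Duke Math. J. \textbf{167} (2018), 2347--2416.

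\bibitem[EHM20]{EHM}
J.~Erickson, I.~van der Hoog, and T.~Miltzow, \emph{Smoothing the gap between NP and $\exists\mathbb R$}, FOCS 2020. arXiv:1912.02278.

\bibitem[FM12]{FM}
B.~Farb and D.~Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem[GT21]{GT}
Q.~Gendron and G.~Tahar, \emph{Diff\'erentielles ab\'eliennes \`a singularit\'es prescrites}, J. \'Ec. polytech. Math. \textbf{8} (2021), 1397--1428. arXiv:2103.03165.

\bibitem[HM18]{HM}
U.~Hoffmann and K.~Merckx, \emph{A universality theorem for allowable sequences with applications}, arXiv:1801.05992.

\bibitem[Mat14]{Mat}
J.~Matou\v{s}ek, \emph{Intersection graphs of segments and $\exists\mathbb R$}, arXiv:1406.2636.

\bibitem[Mn\"e88]{Mnev}
N.~E. Mn\"ev, \emph{The universality theorems on the classification problem of configuration varieties and convex polytopes varieties}, Topology and geometry (Rohlin Seminar), Lecture Notes in Math., vol. 1346, Springer, 1988, 527--543.

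\bibitem[S\v{S}17]{SS}
M.~Schaefer and D.~\v{S}tefankovi\v{c}, \emph{Fixed points, Nash equilibria, and the existential theory of the reals}, Theory Comput. Syst. \textbf{60} (2017), 172--193.

\bibitem[Sho91]{Shor}
P.~W. Shor, \emph{Stretchability of pseudolines is NP-hard}, Applied geometry and discrete mathematics, DIMACS Ser., vol.~4, Amer. Math. Soc., 1991, 531--554.

\end{thebibliography}

\end{document}
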